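\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\e}{\varepsilon}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\sss}{\mathrm{ss}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Frob}{Frob}

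\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{quest}[theo]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Uniform bounds for torsion on semistable abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule\bigskip

\noindent\textbf{R\'esum\'e :}
On consid\`ere toutes les vari\'et\'es ab\'eliennes semi-stables sur un corps de nombres $K$ ayant, en une place fix\'ee, un polyn\^ome de Frobenius donn\'e. Sous une hypoth\`ese qui \'ecarte la multiplication complexe, on majore leur torsion sur une extension $L$ par $C[L:K]^{\beta+\e}$, o\`u $C$ ne d\'epend ni de la hauteur ni du conducteur. L'exposant $\beta$ se lit sur le polyn\^ome ; il vaut g\'en\'eriquement $2g/(3g+1)$ et il est atteint par des produits de courbes elliptiques. On obtient aussi un th\'eor\`eme d'image ouverte uniforme en type A.

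\bigskip\hrule\bigskip

\noindent\textbf{Abstract :}
Consider all semistable abelian varieties over a number field $K$ with a given Frobenius polynomial at one fixed place. Under a hypothesis that rules out complex multiplication, we bound their torsion over an extension $L$ by $C[L:K]^{\beta+\e}$, where $C$ depends on neither the height nor the conductor. The exponent $\beta$ is read off from the polynomial. It is generically $2g/(3g+1)$, and it is attained by products of elliptic curves. We also obtain a uniform open image theorem in type A. The Mumford--Tate conjecture is not assumed.

\bigskip\hrule

\section{Introduction and results}

Let $A$ be an abelian variety of dimension $g\geq1$ over a number field $K$. For every finite extension $L/K$ the group $A(L)_\tors$ is finite, and one would like to know how large it can be when $A$ and $L$ both vary. If $A$ is kept fixed, the growth in $[L:K]$ is polynomial.

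\begin{theo}[Masser \cite{Ma}]
For every $\e>0$ there is a constant $C(A,\e)$ such that $|A(L)_\tors|\leq C(A,\e)[L:K]^{g+\e}$ for all finite extensions $L/K$.
\end{theo}

Let $\gamma(A)$ be the least number that can replace $g$ in this statement, and put
\[
\alpha(A)=\max_{0\neq B\subset A_{\overline K}}\frac{2\dim B}{\dim\MT(B)},
\]
where $B$ runs over the abelian subvarieties and $\MT$ is the Mumford--Tate group. Hindry and Ratazzi \cite{HR} proved that $\gamma(A)\geq\alpha(A)$. They asked whether equality holds, and proved it for products of elliptic curves; further cases are in \cite{HR2}. Le Fourn, Lombardo and Zywina \cite{LLZ} showed that equality follows from the Mumford--Tate conjecture for $A$, and is equivalent to it when $A$ is geometrically simple.

The constants in these results depend on $A$. Where the dependence has been made explicit, it involves the Faltings height $h(A)$. This is so for the bound $(6g)^{8g}D^g\max(1,h(A),\log D)^g$ of Gaudron and R\'emond, where $D=[L:\Q]$ (see \cite[\S1]{LLZ}). It is also so for Zywina's effective open image theorem \cite{Zy}. In the other direction, reduction at a good place gives bounds that do not depend on $A$ but are exponential in $D$; see \cite{Cl}. This leads to the following question.

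\begin{quest}
Do bounds with exponents of Hindry--Ratazzi type hold with a constant that does not depend on $A$?
\end{quest}

We show that they do for semistable abelian varieties, once the reduction at a single place is prescribed.

\begin{defi}
Let $S$ be a finite set of finite places of $K$, and $v\notin S$ a finite place of norm $q$. Let $P\in\Z[X]$ be the Frobenius polynomial of an abelian variety of dimension $g$ over $\F_q$. We write $\cA=\cA(K,S,v,P)$ for the family of all abelian varieties over $K$ that are semistable outside $S$ and have good reduction at $v$ with Frobenius polynomial $P$.
\end{defi}

No bound is imposed on the height, on the number of bad places, or on the degree of a polarisation.

\begin{defi}
Let $\Sigma$ be the set of prime numbers that ramify in $K$ or lie below $S$. Let $\Q_\Sigma$ be the maximal extension of $\Q$ unramified outside $\Sigma\cup\{\infty\}$. Consider the $\Q$-vector spaces
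\[
\cN=\Qb^\times\otimes_\Z\Q,\qquad \cN_\Sigma=\Q_\Sigma^\times\otimes_\Z\Q .
\]
Let $\Phi$ be the multiset of the $2g$ roots of $P$. For a non-empty sub-multiset $J\subset\Phi$, let $r(J)$ be the dimension of the span of $J$ in $\cN/\cN_\Sigma$, and put $r^+(J)=\max(r(J),1)$. We set
\[
\beta=\max_{\emptyset\neq J\subset\Phi}\frac{|J|}{3r^+(J)+1}.
\]
We call $P$ \emph{admissible} if $\Sigma=\emptyset$, or if no positive power of a root of $P$ lies in $\Q_\Sigma$.
\end{defi}

For $K=\Q$ and $S=\emptyset$, every $P$ is admissible, and $r(J)$ is the rank of the group generated by the $\pi^2/q$ with $\pi\in J$. Here is our main result.

\begin{theo}\label{main}
Suppose that $P$ is admissible, and let $\e>0$. There is a constant $C=C(K,S,v,P,\e)$ such that, for every $A\in\cA$ and every finite extension $L/K$,
\[
|A(L)_\tors|\leq C\,[L:K]^{\beta+\e}.
\]
\end{theo}

The exponent cannot be lowered in general.

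\begin{prop}\label{sharp}
Let $E_1,\dots,E_m$ be elliptic curves over $K$, semistable outside $S$, without complex multiplication and pairwise non-isogenous over $\overline K$. Let $A=\prod E_i^{n_i}$. There are infinitely many places $v$ at which the Frobenius polynomial of $A$ is admissible and
\[
\beta=\max_{\emptyset\neq I\subset\{1,\dots,m\}}\frac{2\sum_{i\in I}n_i}{3|I|+1}=\alpha(A).
\]
\end{prop}

So the bound of \cite{HR} for such a product extends, with a single constant, to every abelian variety that is semistable outside $S$ and whose reduction at $v$ is isogenous to that of the product. We record two special cases of the theorem.

\begin{cor}\label{corQ}
Let $p$ be a prime. Every semistable abelian variety $A/\Q$ of dimension $g$ with good reduction at $p$ satisfies
\[
|A(L)_\tors|\leq C(g,p,\e)\,[L:\Q]^{g/2+\e}
\]
for all number fields $L$. The exponent $g/2$ is optimal.
\end{cor}

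\begin{cor}\label{corgen}
Suppose that $P$ is not supersingular, that its Galois group has order $2^gg!$, and that some prime outside $\Sigma$ ramifies in its splitting field. Then Theorem \ref{main} holds with $\beta=2g/(3g+1)$. In particular $|A(L)_\tors|\leq C[L:K]^{2/3}$ on the whole family $\cA$, whatever the dimension.
\end{cor}

The same method gives a uniform form of Serre's open image theorem. Let $\rho_A:\Gal_K\to\GL_{2g}(\widehat\Z)$ be the action on the torsion of $A$, in some basis. Write $D(H)$ for the closed commutator subgroup of a profinite group $H$.

\begin{theo}\label{open}
Let $\bG\subset\GL_{2g,\Q}$ be a connected reductive group. Suppose that its derived group has only factors of type A and has rank at most $r(\Phi)$. There is a constant $C=C(K,S,v,P,\bG)$ such that
\[
\big[D(\bG(\widehat\Z)):D(\rho_A(\Gal_K))\big]\leq C
\]
for every $A\in\cA$ and every basis in which $\rho_A(\Gal_K)\subset\bG(\widehat\Z)$.
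\end{theo}

For example, let $\bG$ be a group of unitary similitudes in $g\geq2$ variables, of any signature, for an imaginary quadratic field $E\subset K$. Let $P=Q\overline Q$ with $Q\in E[X]$. Suppose that $Q$ has Galois group $\mathfrak S_g$ over $E$, that its splitting field ramifies at a prime outside $\Sigma$, and that no ratio of two distinct roots of $Q$ is a root of unity. Then the rank hypothesis holds; see Section \ref{secsharp}.

\begin{rem}
We do not settle the equality $\gamma(A)=\alpha(A)$ in general. Nor do we obtain the exponent $\alpha(A)$ uniformly for the members of $\cA$ with $\MT(A)=\GSp_{2g}$: one Frobenius polynomial cannot tell $\mathrm{Sp}_{2g}$ from $\SL_2^g$. Semistability and the good place $v$ are essential to the proof. The constants come in part from a compactness argument, and we do not make them effective.
\end{rem}

Playing tame inertia against one Frobenius element is Serre's method for semistable elliptic curves \cite[\S5]{Se72}. It has been used in higher dimension by Ribet \cite{Ri}, Larson and Vaintrob \cite{LV}, and Anni, Lemos and Siksek \cite{ALS}. For one fixed compatible system, Serre \cite{SeV} and Hui \cite{Hu} determined the rank of the image modulo $\ell$ for large $\ell$, and Hui and Larsen \cite{HL} deduced maximality in type A. Proposition \ref{rankbig} is a uniform variant of their argument. Throughout, we must do without Faltings' semisimplicity theorem modulo $\ell$ and without isogeny estimates, whose known uniform forms involve the height. We therefore count directly in Galois modules that need not be semisimple, and we treat the small primes by passing to a limit of Galois images.

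Section 2 collects the results we quote. Section 3 proves Proposition \ref{sharp} and deduces the corollaries. Section 4 reduces to everywhere semistable varieties and to Galois-stable torsion subgroups. Section 5 contains three Galois-theoretic lemmas. Section 6 bounds the degrees of the $\ell$-power division fields from below, first for large $\ell$ and then for fixed $\ell$. Section 7 puts the primes together.

\section{Reminders on semistable reduction and finite linear groups}

Put $n=2g$. We write $\rho_\ell$ for the action of $\Gal_K$ on the Tate module $T_\ell A$, and $\chi_\ell$ for the cyclotomic character, which has Hodge--Tate weight $1$. For each $\ell$ we fix an embedding $\Qb\subset\Qb_\ell$, and we call $\fl$ the corresponding place.

\subsection{Local facts}

Let $A$ be semistable at a finite place $w$, with inertia group $I$.

\begin{enumerate}
\item[(L1)] If $w\nmid\ell$, then $I$ acts on $T_\ell A$ unipotently, through its tame pro-$\ell$ quotient \cite{SGA}.

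\item[(L2)] If $w\mid\ell$, there are saturated submodules $T^t\subset T^f\subset T_\ell A$, stable under the decomposition group, with the following properties. The group $I$ acts on $T^t$ by $\chi_\ell$ and trivially on $T_\ell A/T^f$. Both $T^f$ and $T_\ell A/T^t$ come from $\ell$-divisible groups over the ring of integers of $K_w$ \cite{SGA}. The representation $T_\ell A\otimes\Q_\ell$ is semistable with weights in $\{0,1\}$ \cite{CI}.

\item[(L3)] Suppose also that $\ell>2$ and that $K_w/\Q_\ell$ is unramified. The characters of $I$ occurring in $A[\ell]\otimes\Fb_\ell$ are products of the fundamental characters of some level, with exponents in $\{0,1\}$ \cite[3.4.4]{Ra}. The ramification group $I^u$ acts trivially on every finite flat group scheme killed by $\ell$, for $u>1/(\ell-1)$ \cite{Fo}.

\item[(L4)] (Liu \cite{Liu}.) Let $T$ be a free $\Z_\ell$-representation of $\Gal_{K_w}$, with $w\mid\ell$. Suppose that each $T/\ell^kT$ is a quotient of two stable lattices in a semistable representation with weights in $\{0,1\}$. Then $T\otimes\Q_\ell$ is semistable with weights in $\{0,1\}$.
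\end{enumerate}

We shall use the usual rigidity of tame characters.

\begin{lemma}\label{digits}
Let $\omega$ be a fundamental character of level $h$, and let $\psi=\prod_{i=0}^{h-1}\omega^{a_i\ell^i}$ with $|a_i|\leq m$. If $\psi^k=1$ with $k\geq1$ and $km<\ell-1$, then all the $a_i$ are zero.
\end{lemma}

\begin{proof}
The integer $k\sum a_i\ell^i$ is divisible by $\ell^h-1$ and is smaller in absolute value. So it is zero, and $|a_i|<\ell$ forces $a_i=0$.
\end{proof}

\subsection{Characters}\label{chars}

Let $K'/K$ be a finite extension and $v'$ a place above $v$. Let $h$ be the narrow class number of $K'$, and $\xi$ a totally positive generator of the ideal $v'^{\,h}$. Class field theory gives the following (see \cite[Ch.~II--III]{SeAb} and \cite[\S\S1, 3]{Se72}). Here $\sigma$ runs over the embeddings $K'\to\Qb\subset\Qb_\ell$.

\begin{enumerate}
\item[(C1)] Suppose that $\ell$ is unramified in $K'$ and prime to $q$. Each $\sigma$ defines a place above $\ell$ and a fundamental character $\omega_\sigma$ of its inertia group. Let $\theta:\Gal_{K'}\to\Fb_\ell^\times$ be unramified at the finite places outside $\ell$, and equal to $\prod\omega_\sigma^{a_\sigma}$ on the inertia groups above $\ell$. Then $\theta(\Frob_{v'})^h\equiv\prod\sigma(\xi)^{a_\sigma}\pmod\fl$.

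\item[(C2)] Let $\ell$ be any prime. Let $\theta:\Gal_{K'}\to\Qb_\ell^\times$ be unramified at the finite places outside $\ell$, and crystalline above $\ell$ with weights $a_\sigma$. Then $\theta(\Frob_{v'})^h=\prod\sigma(\xi)^{a_\sigma}$. If $v'\mid\ell$, then $\theta(\Frob_{v'})$ means the eigenvalue of the linearised crystalline Frobenius, normalised so that $\chi_\ell$ gives the norm of $v'$.
\end{enumerate}

\subsection{Subgroups of $\GL_n(\F_\ell)$}

Let $\ell$ be large in terms of $n$, and let $\Gamma\subset\GL_m(\F_\ell)$ with $m\leq n$. Write $\Gamma^+$ for the subgroup generated by the elements of order $\ell$. The \emph{envelope} $\bS$ of $\Gamma$ is the algebraic group generated by the one-parameter groups $t\mapsto\exp(t\log u)$, for $u\in\Gamma$ of order $\ell$.

\begin{enumerate}
\item[(N1)] (Nori \cite{No}.) We have $\Gamma^+=\bS(\F_\ell)^+$, and this group has index at most $2^{n-1}$ in $\bS(\F_\ell)$. The elements $\log u$ span $\Lie\bS$.

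\item[(N2)] (Serre \cite{SeV}; see \cite[Appendix B]{EHK}.) If $\Gamma$ acts semisimply, then $\bS$ is semisimple. Over $\Fb_\ell$, the group $\bS$ and its representation come from a finite list, depending only on $n$, of representations of split groups over $\Z$. In particular there are only finitely many possibilities for the lattice of linear relations among the weights. The group $\Gamma^+$ is perfect, and its simple quotients are of Lie type in characteristic $\ell$.

\item[(N3)] (\cite[\S\S5--6]{SeInd}.) A non-abelian simple group of Lie type in characteristic $\ell$ is not a subquotient of $\GL_n(\Z_{\ell'})$ for any prime $\ell'\neq\ell$.
\end{enumerate}

Recall that a semisimple group satisfies $\dim\bS\geq3\rk\bS$ and $|\bS(\F_\ell)|\geq(\ell-1)^{\dim\bS}$.

\begin{lemma}\label{Z}
If $\Gamma$ acts semisimply, it has a normal abelian subgroup $Z$ of order prime to $\ell$, commuting with $\bS$, such that $[\Gamma:Z\Gamma^+]$ is bounded in terms of $n$.
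\end{lemma}

\begin{proof}
Let $C$ be the centraliser of $\bS$ in $\Gamma$. The quotient $\Gamma/C$ embeds in $\Aut(\bS)(\F_\ell)$, where the image of $\bS(\F_\ell)^+$ has bounded index. The group $C\cap\Gamma^+$ is central in $\bS$, so $C$ has order prime to $\ell$. By Jordan's theorem, $C$ has an abelian subgroup of bounded index. By the Chermak--Delgado theorem it has a characteristic one, which we take for $Z$.
\end{proof}

\section{Proof of Proposition \ref{sharp} and of the corollaries}\label{secsharp}

Let $F$ be the splitting field of $P$. Let $R\subset\Gal(F/\Q)$ be the normal subgroup generated by the inertia groups at the primes outside $\Sigma$. Since $F^R=F\cap\Q_\Sigma$, we have
\begin{equation}\label{fixed}
(F^\times\otimes\Q)\cap\cN_\Sigma=(F^\times\otimes\Q)^R .
\end{equation}

\begin{proof}[Proof of Proposition \ref{sharp}]
Choose distinct large primes $\ell_1,\dots,\ell_m$ that split in each of the finitely many quadratic subfields of $\Q_\Sigma$. By the theorem of Serre and Ribet on products of elliptic curves (see \cite[\S2]{HR}), the Galois image in $\prod_{i,j}\GL(E_i[\ell_j])$ contains $\prod_{i,j}\SL_2(\F_{\ell_j})$. So there are infinitely many good places $v$ of degree one and norm at least $5$ with the following property. The Frobenius on $E_i[\ell_j]$ has non-zero trace, and its characteristic polynomial is irreducible if $i=j$ and has two distinct roots in $\F_{\ell_j}$ if $i\neq j$.

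At such a place each $E_i$ is ordinary, with Frobenius $\pi_i$. The prime $\ell_j$ is inert in $\Q(\pi_j)$ and split in the other $\Q(\pi_i)$. So these fields are distinct, and none lies in $\Q_\Sigma$. Galois acts on the elements $\pi_i^2/q\in\cN$ by distinct characters, all non-trivial on $R$. By \eqref{fixed}, $r(J)$ is the number of indices $i$ such that $J$ contains $\pi_i$ or $\overline\pi_i$. This gives admissibility and the formula for $\beta$. It is also the formula for $\alpha(A)$, since $\dim\MT(\prod_{i\in I}E_i)=3|I|+1$.
\end{proof}

Corollary \ref{corQ} follows from Theorem \ref{main}, because only finitely many $P$ occur and always $\beta\leq 2g/4$. For optimality take $A=E^g$, where $E$ has conductor $11$ or $14$, chosen prime to $p$. Then $\gamma(A)\geq\alpha(A)=g/2$.

In Corollary \ref{corgen}, the elements $\pi^2/q$ span the $g$-dimensional reflection representation of $\Gal(F/\Q)$. It is faithful and irreducible, and $R\neq1$ is normal, so $R$ fixes no non-zero vector. Hence $r(J)$ is the number of pairs $\{\pi,q/\pi\}$ that meet $J$. So $P$ is admissible and $\beta=2g/(3g+1)$.

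In the unitary example, the ratios of the roots of $Q$ span the standard representation of $\mathfrak S_g$. The same argument gives $r(\Phi)\geq g-1$.

\section{Some reductions}

\subsection{Reduction to the everywhere semistable case}

At $w\in S$, every $A\in\cA$ becomes semistable over an extension of $K_w$ of degree bounded in terms of $g$. There are finitely many such extensions; let $M_w$ be their compositum. By Krasner's lemma and weak approximation there is a finite extension $K_1/K$ with two properties:
\begin{itemize}
\item all its completions above $w\in S$ contain $M_w$;
\item $v$ splits completely in $K_1$, and so does every place above a prime outside $\Sigma$ that ramifies in $F$.
\end{itemize}
Base change maps $\cA$ into $\cA(K_1,\emptyset,v_1,P)$, for any $v_1\mid v$. The group $R$ can only grow, so by \eqref{fixed} the numbers $r(J)$ do not decrease. It therefore suffices to prove Theorems \ref{main} and \ref{open} over $K_1$. If $S$ is already empty we take $K_1=K$.

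\medskip
\noindent\textbf{Convention.} \emph{From now on $S=\emptyset$. Constants may depend on $K$, $v$ and $P$, but never on $A\in\cA$. A prime is \emph{large} if it exceeds such a constant $\ell_0$, which will be increased finitely many times. We assume from the start that large primes exceed $2n$ and $q$, are unramified in $K$, and satisfy (N1)--(N3). We also assume that distinct roots of $P$ stay distinct modulo $\fl$.}

\subsection{Reduction to Galois-stable subgroups}

The next lemma is the familiar argument of Harder and Narasimhan; compare the use of slopes in \cite{LLZ}.

\begin{lemma}\label{HN}
Let $f$ be a real function on the subgroups of a finite abelian group, or on the subspaces of a finite-dimensional vector space. Suppose that $f$ takes finitely many values and that
\[
f(X+Y)+f(X\cap Y)\leq f(X)+f(Y).
\]
If $f$ is invariant under a group of automorphisms, it attains its minimum at a stable subgroup or subspace.
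\end{lemma}

\begin{proof}
If $X$ and $Y$ minimise $f$, so does $X+Y$. Hence there is a largest minimiser, and it is stable.
\end{proof}

\begin{prop}\label{stable}
Let $x>0$ and $C>0$. If $|T|\leq C[K(T):K]^x$ for all Galois-stable finite subgroups $T\subset A(\overline K)$, then the same holds for all finite subgroups.
\end{prop}

\begin{proof}
The field $K(T+T')$ is the compositum of $K(T)$ and $K(T')$, and both contain $K(T\cap T')$. So
\[
[K(T+T'):K(T)]\leq[K(T'):K(T\cap T')].
\]
Also $|T+T'|\,|T\cap T'|=|T|\,|T'|$. Apply Lemma \ref{HN} to $f(T)=x\log[K(T):K]-\log|T|$ on the subgroups of $A[N]$, for each $N$.
\end{proof}

\section{Galois preliminaries}

In this section $\ell$ is large and $A\in\cA$. Put $G_\ell=\rho_\ell(\Gal_K)$ and
\[
H_\ell=\{\rho_\ell(\sigma)\;:\;\sigma\in\Gal_K,\ \rho_{\ell'}(\sigma)=1\text{ for all }\ell'\neq\ell\}.
\]
This is a closed normal subgroup of $G_\ell$. The adelic image $\rho_A(\Gal_K)$ contains $\prod_\ell H_\ell$.

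\begin{lemma}\label{indep}
Let $\Gamma$ be a finite quotient of $G_\ell$. Let $\Delta\subset\Gamma$ be a perfect subgroup whose simple quotients are of Lie type in characteristic $\ell$. Then the image of $H_\ell$ in $\Gamma$ contains $\Delta$.
\end{lemma}

\begin{proof}
By Goursat's lemma, $G_\ell/H_\ell$ is a quotient of a closed subgroup of $\prod_{\ell'\neq\ell}\GL_n(\Z_{\ell'})$. By (N3), it has no simple subquotient of Lie type in characteristic $\ell$. So $\Delta$ maps trivially to the quotient of $\Gamma$ by the image of $H_\ell$.
\end{proof}

For a closed subgroup $H\subset\GL_n(\Z_\ell)$ and $j\geq1$, the \emph{$j$-th layer} of $H$ is the $\F_\ell$-vector space
\[
\fh_j=\{X\bmod\ell\;:\;1+\ell^jX\in H\}\subset M_n(\F_\ell).
\]

\begin{lemma}\label{layers}
We have $\fh_1\subset\fh_2\subset\cdots$. If $u$ is a unipotent element of $H\bmod\ell$, then $\log u\in\fh_1$.
\end{lemma}

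\begin{proof}
For the inclusions, raise to the power $\ell$. If $1+N\in H$ lifts $u$, then $N^n\equiv0\pmod\ell$, so $N^\ell\equiv0\pmod{\ell^2}$. For $0<k<\ell$ we have $\binom\ell k\equiv(-1)^{k-1}\ell/k\pmod{\ell^2}$. Hence $(1+N)^\ell\equiv1+\ell\log u\pmod{\ell^2}$.
\end{proof}

\begin{lemma}\label{mult}
There is $\sigma\in\Gal_K$ with $\rho_\ell(\sigma)\in H_\ell$, $\rho_\ell(\sigma)\equiv1\pmod\ell$ and $\chi_\ell(\sigma)=1+\ell$.
\end{lemma}

\begin{proof}
Let $I$ be an inertia group above $\ell$. Its ramification subgroup $I^1$ is wild, so by (L1) it acts trivially on $T_{\ell'}A$ for $\ell'\neq\ell$. By (L2) and (L3), it acts trivially on $T^f/\ell$ and on $(T_\ell A/T^t)/\ell$. So its action on $A[\ell]$ is given by a homomorphism
\[
\kappa:I^1\to\Hom(T_\ell A/T^f,T^t)\otimes\F_\ell,
\qquad \kappa(\tau\sigma\tau^{-1})=\chi_\ell(\tau)\kappa(\sigma)\quad(\tau\in I).
\]
Since $\ell$ is unramified in $K$, we have $\chi_\ell(I)=\Z_\ell^\times$ and $\chi_\ell(I^1)=1+\ell\Z_\ell$. Choose $\tau\in I$ with $\chi_\ell(\tau)=-1$, and $\sigma_0\in I^1$ with $\chi_\ell(\sigma_0)^2=1+\ell$. Then $\sigma=\sigma_0\tau\sigma_0\tau^{-1}$ has the required properties.
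\end{proof}

\section{Subextensions of $K(A[\ell^\infty])/K$}

\subsection{Large primes}

Let $W\neq0$ be a Galois-stable subspace of $A[\ell]$. Let $\Gamma$ be the Galois image in $\GL(W^\sss)$, where $W^\sss$ is the semisimplification, and let $\bS$ be the envelope of $\Gamma$. Let $J\subset\Phi$ be the multiset of roots that reduce to the eigenvalues of $\Frob_v$ on $W$. Thus $|J|=\dim W$.

\begin{prop}\label{rankbig}
For large $\ell$ the following hold.
\begin{enumerate}
\item[(a)] $\rk\bS\geq r(J)$.
\item[(b)] The character $\det W$ is unramified outside $\ell$. It has order at least $(\ell-1)/n$ on some inertia group above $\ell$.
\item[(c)] If $K=\Q$, then $\bS\neq1$.
\end{enumerate}
In particular, if $P$ is admissible, then $\dim\bS\geq3r^+(J)$ and $\dim\bS+1\geq\dim W/\beta$.
\end{prop}

\begin{proof}
Take $Z$ as in Lemma \ref{Z}, and decompose $W^\sss\otimes\Fb_\ell=\bigoplus W_\nu$ into eigenspaces of $Z$. We call them blocks and put $n_\nu=\dim W_\nu$. The group $\Gamma$ permutes the blocks, and $\bS$ acts on each of them with determinant $1$. Let $K'/K$ be the extension cut out by the permutation action. Let $\theta_\nu=\det W_\nu$, a character of $\Gal_{K'}$.

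\smallskip
\emph{The extension $K'/K$ is unramified at all finite places.} Outside $\ell$, inertia acts through $\Gamma^+$ by (L1). So $K'/K$, the $\theta_\nu$ and $\det W$ are unramified there. Above $\ell$, wild inertia fixes each block because $\ell>n$. Let $\tau$ be an element of inertia that generates the tame quotient. If $\tau$ permuted $k>1$ blocks cyclically, two of its eigenvalues would differ by a primitive $k$-th root of unity. The ratio of two of the characters in (L3) would then have order $k\leq n$. This contradicts Lemma \ref{digits}.

Since $[K':K]\leq n!$, the field $K'$ belongs to a finite list that depends only on $K$ and $n$. All its conjugates lie in $\Q_\Sigma$.

\smallskip
\emph{The determinants of the blocks.} By (L3), the restriction of $\theta_\nu$ to an inertia group above $\ell$ is a product of fundamental characters of some level, with exponents in $[0,n]$. These exponents are unique by Lemma \ref{digits}. The character extends to the decomposition group, so the exponents are invariant under its Frobenius. Hence $\theta_\nu$ is as in (C1), with exponents $0\leq a_{\nu,\sigma}\leq n$.

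Let $c$ be an integer, depending only on $n$, that is divisible by $[\Gamma:Z\Gamma^+]$. Let $\varphi\in\Gamma$ be the image of $\Frob_v$, and write $\varphi^c=zs$ with $z\in Z$ and $s\in\Gamma^+$. Partition $J=\bigsqcup J_\nu$ so that the eigenvalues of $\varphi^c$ on $W_\nu$ are the reductions of the $\pi^c$ for $\pi\in J_\nu$. Let $v'$ be the place of $K'$ determined by $\Frob_v$, and $f$ its residue degree over $v$; then $f$ divides $c$. With the notation of Section \ref{chars}, (C1) says that
\begin{equation}\label{hecke}
\Big(\prod_{\pi\in J_\nu}\pi\Big)^{ch}=\prod_\sigma\sigma(\xi)^{a_{\nu,\sigma}c/f}
\end{equation}
holds modulo $\fl$. Fix $\xi$ once and for all for each pair $(K',v')$. Then both sides belong to a finite set of algebraic numbers, independent of $A$, $W$ and $\ell$. So for large $\ell$, \eqref{hecke} is an equality. In particular $\prod_{J_\nu}\pi\in\cN_\Sigma$.

\smallskip
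\emph{Proof of (a).} Choose a maximal torus of $\bS$ containing the semisimple part $t$ of $s$. Index its weights as $(\lambda_\pi)_{\pi\in J}$, so that $\pi^c\equiv\nu(z)\lambda_\pi(t)$ for $\pi\in J_\nu$. For $\pi\in J_\nu$ put
\[
x_\pi=\pi^{c\,n!}\Big(\prod_{\pi'\in J_\nu}\pi'\Big)^{-c\,n!/n_\nu}.
\]
Since $s$ has determinant $1$ on $W_\nu$, we have $x_\pi\equiv\lambda_\pi(t)^{n!}\pmod\fl$. In $\cN/\cN_\Sigma$, the element $x_\pi$ is a non-zero multiple of $\pi$.

Choose $r(J)$ elements of $J$ that are independent in $\cN/\cN_\Sigma$, and suppose that $\rk\bS<r(J)$. By (N2), their weights satisfy a non-trivial relation $\sum b_\pi\lambda_\pi=0$, with integers $b_\pi$ bounded in terms of $n$. Then $\prod x_\pi^{b_\pi}$ is congruent to $1$ modulo $\fl$ but is not equal to $1$. This number belongs to a fixed finite set, so $\ell$ is bounded.

\smallskip
\emph{Proof of (b).} The roots of $P$ have absolute value $\sqrt q$. So \eqref{hecke} shows that the exponents $\sum_\nu a_{\nu,\sigma}\in[0,n]$ of $\det W$ are not all zero. Now apply Lemma \ref{digits}.

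\smallskip
\emph{Proof of (c).} Here $K'=\Q$, and \eqref{hecke} shows that the only exponent of $\theta_\nu$ is $n_\nu/2$. If $\bS=1$, then $\tau^c$ lies in $Z$ and acts on $W_\nu$ by a scalar. By Lemma \ref{digits}, all the characters of inertia on $W_\nu$ are then equal. So the exponent of $\theta_\nu$ is $0$ or $n_\nu$, a contradiction.
\end{proof}

We now pass to the higher layers. For a space $\fh$ of endomorphisms and a subspace $W$, we write $\fh|_W$ for the space of restrictions to $W$ of the elements of $\fh$. We do not assume that $\fh$ preserves $W$.

\begin{prop}\label{layerbig}
Suppose that $P$ is admissible and $\ell$ is large. Let $\fh_1$ be the first layer of $H_\ell$. Then $\dim\fh_1|_W\geq\dim W/\beta$ for every Galois-stable subspace $W\subset A[\ell]$.
\end{prop}

\begin{proof}
We may assume $W\neq0$. Let $\mathfrak n$ be the span of the $\log u$, for $u$ unipotent in $H_\ell\bmod\ell$. By Lemma \ref{layers}, $\mathfrak n\subset\fh_1$. By Lemma \ref{indep}, each element of order $\ell$ of $\Gamma$ is the image of such a $u$. So $\mathfrak n|_W$ maps onto $\Lie\bS$ by (N1), and
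\begin{equation}\label{nW}
\dim\mathfrak n|_W\geq\dim\bS\geq3r^+(J).
\end{equation}

Choose a polarisation of $A$; its degree may be divisible by $\ell$. It gives an alternating form $\psi$ on $\Lambda=T_\ell A$, non-degenerate over $\Q_\ell$, which Galois multiplies by $\chi_\ell$. Put
\[
\Lambda^i=\{x\in\Lambda:\psi(x,\Lambda)\subset\ell^i\Z_\ell\}.
\]
The images of the $\Lambda^i$ form a Galois-stable filtration of $V=A[\ell]$. In a basis where $\psi$ is in normal form, one sees that $\ell^{-i}\psi$ induces a non-degenerate form on $\mathrm{gr}^iV$. Let $\overline\psi$ be the orthogonal sum of these forms, on $\mathrm{gr}\,V$. Let $\mathrm{gr}\,W\subset\mathrm{gr}\,V$ be the graded space of the induced filtration of $W$.

Suppose first that $\mathrm{gr}\,W$ is totally isotropic. It is then contained in its orthogonal, and the quotient of $\mathrm{gr}\,V$ by this orthogonal is $\Hom(\mathrm{gr}\,W,\mu_\ell)$. Hence the disjoint union of $J$ and $\{q/\pi:\pi\in J\}$ is a sub-multiset of $\Phi$. It has the same rank $r$ as $J$. So
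\[
2\dim W\leq\beta(3r^+(J)+1)\leq 2\beta\cdot3r^+(J),
\]
and \eqref{nW} gives the result.

Suppose now that $\mathrm{gr}\,W$ is not totally isotropic. Let $1+\ell Y\in H_\ell$ be the element given by Lemma \ref{mult}. It multiplies $\psi$ by $1+\ell$, that is,
\[
\psi\big(Yx,(1+\ell Y)y\big)+\psi(x,Yy)=\psi(x,y)\qquad(x,y\in\Lambda).
\]
This shows that $Y$ preserves each $\Lambda^i$, and that $\overline\psi(Yx,y)+\overline\psi(x,Yy)=\overline\psi(x,y)$ on $\mathrm{gr}\,V$. On the other hand, each $N\in\mathfrak n$ preserves the filtration and satisfies $\overline\psi(Nx,y)+\overline\psi(x,Ny)=0$. If $Y-N$ vanished on $W$, it would vanish on $\mathrm{gr}\,W$, and $\mathrm{gr}\,W$ would be totally isotropic. So $Y|_W\notin\mathfrak n|_W$. Hence $\dim\fh_1|_W\geq3r^+(J)+1\geq\dim W/\beta$.
\end{proof}

\begin{cor}\label{countbig}
Suppose that $P$ is admissible and $\ell$ is large. Let $T\neq0$ be a finite Galois-stable subgroup of $A[\ell^\infty]$. Put $\delta_\ell=\det T[\ell]$ and $H_\ell^0=H_\ell\cap\ker\delta_\ell$. The image of $H^0_\ell$ in $\Aut(T)$ has order at least $c_n\,\ell^{-1}|T|^{1/\beta}$, where $c_n>0$ depends only on $n$.
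\end{cor}

\begin{proof}
For $j\geq0$ put $W_j=\ell^j\,T[\ell^{j+1}]\subset A[\ell]$. These subspaces are Galois-stable, and $|T|=\prod|W_j|$.

By Lemma \ref{indep}, the image of $H_\ell^0$ in $\GL(W_0^\sss)$ contains the group $\Gamma^+$ attached to $W_0$. By (N1) and Proposition \ref{rankbig}, this group has order at least $c_n\ell^{\dim\bS}\geq c_n\ell^{-1}|W_0|^{1/\beta}$.

For $j\geq1$, an element $1+\ell^jX$ of $H_\ell$ lies in $H^0_\ell$ and fixes $T[\ell^j]$. It acts on $T[\ell^{j+1}]$ by $x\mapsto x+X(\ell^jx)$. By Lemma \ref{layers} and Proposition \ref{layerbig}, these elements give at least $|W_j|^{1/\beta}$ distinct automorphisms of $T[\ell^{j+1}]$. Now multiply over $j$.
\end{proof}

\subsection{Small primes}

Fix any prime $\ell$. A sequence of closed subgroups $G_i\subset\GL_n(\Z_\ell)$ \emph{converges} to a closed subgroup $G$ if, for each $k$, the groups $G_i$ and $G$ have the same image modulo $\ell^k$ for all large $i$. Every sequence has a convergent subsequence.

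Let $(A_i)$ be a sequence in $\cA$, with chosen bases of $T_\ell A_i$. Let $\rho_i$ be the corresponding representations, and suppose that their images $G_i$ converge to $G$. The Galois group of a finite extension of $\Q_p$ is topologically finitely generated. So, given a finite place $w$ of $\overline K$, we may pass to a subsequence on which the restrictions of the $\rho_i$ to the decomposition group $D_w$ converge. We call the limit $\rho_w:D_w\to G$ a \emph{local limit}. Passing to a subsequence does not change $G$.

The bad places of the $A_i$ are not bounded, so $G$ is not given to us as the image of a representation of $\Gal_K$. We shall see that a suitable quotient of $G$ is.

\begin{prop}\label{ranksmall}
Let $W\neq0$ be a $G$-stable subspace of $\Q_\ell^n$. Let $\bM$ be the Zariski closure of the image of $G$ in $\GL(W^\sss)$, and let $\bS$ be the derived group of the reductive group $\bM^\circ$. There is a sub-multiset $J\subset\Phi$ with $|J|=\dim W$ such that:
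\begin{enumerate}
\item[(a)] $\rk\bS\geq r(J)$;
\item[(b)] for some local limit above $\ell$, the character $\det W$ has infinite order on inertia;
\item[(c)] if $K=\Q$, then $\bS\neq1$.
\end{enumerate}
\end{prop}

\begin{proof}
Decompose $W^\sss\otimes\Qb_\ell=\bigoplus W_\nu$ into eigenspaces of the connected centre of $\bM^\circ$. The group $G$ permutes these blocks. Let $G^0$ be the kernel of this action, and let $\theta_\nu=\det W_\nu$, a character of $G^0$.

\smallskip
\emph{Step 1: the $\theta_\nu$ are Galois characters.} Put
\[
N_k=\{x\in G^0:\theta_\nu(x)\equiv1\ (\mathrm{mod}\ \ell^k)\text{ for all }\nu\}.
\]
This is an open normal subgroup of $G$. It contains all unipotent elements of $G$, since these act on $W^\sss$ through $\bS$. For large $i$, the representation $\rho_i$ induces a homomorphism $\eta_{i,k}:\Gal_K\to G/N_k$.

This homomorphism is unramified at all finite places outside $\ell$ when $i$ is large enough. Otherwise, by (L1), infinitely many $G_i$ would contain a unipotent element with non-trivial image in $G/N_k$. A limit point of these elements would be a unipotent element of $G$ outside $N_k$.

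By Hermite's theorem, the $\eta_{i,k}$ therefore belong to a finite set for each $k$. After a diagonal extraction they converge to a homomorphism
\[
\eta:\Gal_K\to G\big/\textstyle\bigcap_kN_k .
\]
It is unramified at the finite places outside $\ell$, and it agrees with the local limits. Let $K'$ be the fixed field of the preimage of $G^0$. Through $\eta$, we view the $\theta_\nu$ as characters of $\Gal_{K'}$.

\smallskip
\emph{Step 2: the places above $\ell$.} Extract local limits at one place of $\overline K$ above each place of $K'$ dividing $\ell$ or $v$. By (L2) and (L4), those above $\ell$ are semistable with weights in $\{0,1\}$. The permutation representation on the blocks is an algebraic representation of $\bM$. So it is a subquotient of a tensor construction on $W^\sss$, and it is semistable. Since it has finite image, it is unramified. Thus $K'/K$ is unramified at all finite places, and the conjugates of $K'$ lie in $\Q_\Sigma$. Likewise each $\theta_\nu$ is semistable above $\ell$, hence crystalline. Let $a_{\nu,\sigma}\geq0$ be its weights.

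\smallskip
\emph{Step 3: a Frobenius element.} Let $\rho_v$ be a local limit above $v$, and $v'$ the corresponding place of $K'$, of residue degree $f$ over $v$. If $v\nmid\ell$, put $\varphi=\rho_v(\Frob_v)$. Its characteristic polynomial is $P$.

Suppose that $v\mid\ell$. Over the ring of integers of $K_v$ there are only finitely many finite flat commutative group schemes of given order. Indeed, there are finitely many generic fibres, and each has finitely many prolongations \cite[\S2.2]{Ra}. After extraction, the $\ell^k$-torsion of the N\'eron model of $A_i$, with its basis, is independent of $i$ for large $i$. These group schemes form an $\ell$-divisible group with Tate module $\rho_v$. Its Dieudonn\'e module agrees modulo $\ell^k$ with that of $A_i$ for large $i$. So $\rho_v$ is crystalline, and its linearised Frobenius has characteristic polynomial $P$.

This Frobenius is an automorphism of the crystalline fibre functor on the tensor category generated by $\rho_v$. Over $\Qb_\ell$, that functor is isomorphic to the forgetful one. We obtain a $\Qb_\ell$-point $\varphi$ of the Zariski closure of the image of $\rho_v$, with characteristic polynomial $P$.

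In both cases $\varphi$ defines an element of $\bM(\Qb_\ell)$, and $\det(\varphi^f|W_\nu)=\theta_\nu(\Frob_{v'})$ in the sense of (C2). Let $J$ be the multiset of eigenvalues of $\varphi$ on $W$.

\smallskip
\emph{Step 4: conclusion.} Choose $c\geq1$ with $\varphi^c\in\bM^\circ$, and write $\varphi^c=zs$ with $z$ in the connected centre and $s\in\bS$. Partition $J$ into the $J_\nu$ as before. Then (C2) gives the equality \eqref{hecke}.

Define $t$, $\lambda_\pi$ and $x_\pi$ as in the proof of Proposition \ref{rankbig}(a). Now $x_\pi=\lambda_\pi(t)^{n!}$ exactly. So the $x_\pi$ generate a group of rank at most $\rk\bS$. They span a space of dimension $r(J)$ in $\cN/\cN_\Sigma$. This proves (a).

Taking absolute values in \eqref{hecke} shows that the weights of $\det W$ are not all zero. This proves (b).

If $K=\Q$, then $K'=\Q$ and $\theta_\nu$ has weight $\frac12\dim W_\nu$. If also $\bS=1$, an open subgroup of $G$ acts on $W_\nu$ by scalars. The Hodge--Tate weights of $W_\nu$ are then all $0$ or all $1$, a contradiction. This proves (c).
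\end{proof}

For $A\in\cA$, let $H^\flat_\ell\subset\rho_\ell(\Gal_K)$ be the closed subgroup generated by the commutators and by the images of the inertia groups above $\ell$. We write $\Fix(T)$ for the subgroup that fixes $T$ pointwise.

\begin{prop}\label{countsmall}
Suppose that $P$ is admissible, and let $0<\e<1/\beta$. There is $c(\ell,\e)>0$ such that
\[
[H_\ell^\flat:\Fix(T)]\geq c(\ell,\e)\,|T|^{1/\beta-\e}
\]
for all $A\in\cA$ and all finite subgroups $T\subset A[\ell^\infty]$.
\end{prop}

\begin{proof}
Suppose not, and take a sequence $(A_i,T_i)$ along which the ratio of the index to $|T_i|^{1/\beta-\e}$ tends to $0$. We may assume that the Galois images converge to $G$, and that the groups $H_i=H^\flat_\ell$ attached to the $A_i$ converge to $H$. Then $H$ contains the commutators of $G$, and the image of inertia under every local limit above $\ell$. Put $\fh=\Lie H$. We claim that
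\begin{equation}\label{lie}
\dim\fh|_W\geq\dim W/\beta\qquad\text{for every subspace }W\subset\Q_\ell^n .
\end{equation}
The function $W\mapsto\beta\dim\fh|_W-\dim W$ is $G$-invariant. It satisfies the inequality of Lemma \ref{HN}, because the annihilator in $\fh$ of $W+W'$ is the intersection of the two annihilators, and that of $W\cap W'$ contains their sum. So it suffices to treat a non-zero $G$-stable $W$.

A linear Lie algebra in characteristic $0$ has the same derived algebra as its algebraic hull. Since $\fh$ contains the derived algebra of $\Lie G$, its image on $W^\sss$ contains $\Lie\bS$. By Proposition \ref{ranksmall}(b), this image also contains an element of non-zero trace. So $\dim\fh|_W\geq\dim\bS+1\geq3r^+(J)+1$, which proves \eqref{lie}.

Choose a basis $X_1,\dots,X_k\in M_n(\Z_\ell)$ of $\fh$, and $m\geq2$ such that $\exp(\ell^mX_j)\in H$ for all $j$. For large $i$ there are elements $\exp(\ell^mX_{i,j})\in H_i$, with $X_{i,j}\to X_j$. Let $M\subset\Z_\ell^n$ be a direct summand of rank $w\geq1$. By \eqref{lie}, the map
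\[
\Z_\ell^k\to\Hom(M,\Z_\ell^n),\qquad(x_j)\mapsto\sum x_jX_j|_M,
\]
has a non-zero minor of size $\lceil w/\beta\rceil$. The set of all $M$ is compact. So there is an integer $e$, independent of $M$, such that some minor of this size has valuation at most $e$. The same holds with $X_{i,j}$ in place of $X_j$, for all large $i$. Choose an integer $b\geq1$ with $e/b\leq\e$. The image of the map modulo $\ell^b$ then has at least
\[
\ell^{\,bw/\beta-e}\geq\ell^{\,bw(1/\beta-\e)}
\]
elements.

Let $w(t)$ be the number of cyclic factors of $T_i$ of order at least $\ell^t$, and put $t_0=\max(m,b+1)$. For $t\geq t_0$, the group $H_i$ contains the elements
\[
\prod_j\exp(\ell^tx_jX_{i,j})\equiv1+\ell^t\sum_jx_jX_{i,j}\pmod{\ell^{t+b}}\qquad(x_j\in\Z_\ell).
\]
They fix $T_i[\ell^t]$. The group $T_i[\ell^{t+b}]$ contains $\ell^{-t-b}M/M$, for some direct summand $M$ of rank $w(t+b)$. So these elements have at least $\ell^{\,bw(t+b)(1/\beta-\e)}$ distinct restrictions to $T_i[\ell^{t+b}]$. Multiply over $t=t_0,t_0+b,t_0+2b,\dots$, and use
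\[
\sum_{j\geq1}b\,w(t_0+jb)\geq\log_\ell|T_i|-n(t_0+b).
\]
We get $[H_i:\Fix(T_i)]\geq(\ell^{-n(t_0+b)}|T_i|)^{1/\beta-\e}$ for all large $i$. This contradicts the choice of the sequence.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{open}}

We shall twice use the following remark. Let $\Omega$ be a closed subgroup of $\prod_{\ell\leq\ell_0}\GL_n(\Z_\ell)$, with projections $\Omega_\ell$. The elements of $\Omega$ that are congruent to $1$ modulo every $\ell\leq\ell_0$ form a pronilpotent subgroup of bounded index. This subgroup is the product of its projections. Hence
\begin{equation}\label{prod}
\Omega\supset\prod_{\ell\leq\ell_0}\Omega'_\ell,\qquad\text{with }[\Omega_\ell:\Omega_\ell']\text{ bounded in terms of $n$ and $\ell_0$}.
\end{equation}

\subsection{The torsion bound}

Let $A\in\cA$, and let $T=\bigoplus T_\ell$ be a finite Galois-stable subgroup of $A(\overline K)$, decomposed into primary parts. Put $T'=\bigoplus_{\ell\leq\ell_0}T_\ell$. Let $\mathcal L$ be the set of large primes dividing $|T|$. Let $K_\delta\subset K(T)$ be the abelian extension of $K$ cut out by the characters $\delta_\ell=\det T[\ell]$, for $\ell\in\mathcal L$. We bound from below the three steps of the tower
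\[
K\subset K_\delta\subset K_\delta(T')\subset K(T).
\]

By Proposition \ref{rankbig}(b), some inertia group above $\ell$ has image of order at least $(\ell-1)/n$ under $\delta_\ell$, and trivial image under the other $\delta_{\ell'}$. Hence
\[
[K_\delta:K]\geq\prod_{\ell\in\mathcal L}\frac{\ell-1}n .
\]

The extension $K_\delta/K$ is abelian and unramified above the primes $\ell\leq\ell_0$. So $\rho_\ell(\Gal_{K_\delta})$ contains $H_\ell^\flat$ for these primes. By \eqref{prod} and Proposition \ref{countsmall},
\[
[K_\delta(T'):K_\delta]\geq c(\e)\,|T'|^{1/\beta-\e}.
\]

Finally, the subgroup $\prod_{\ell\in\mathcal L}H_\ell^0$ of $\rho_A(\Gal_K)$ fixes $K_\delta(T')$. By Corollary \ref{countbig},
\[
[K(T):K_\delta(T')]\geq\prod_{\ell\in\mathcal L}c_n\ell^{-1}|T_\ell|^{1/\beta}.
\]

Multiplying the three inequalities gives
\[
[K(T):K]\geq c(\e)\Big(\frac{c_n}{2n}\Big)^{|\mathcal L|}|T|^{1/\beta-\e}\geq c'(\e)\,|T|^{1/\beta-2\e}.
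\]
The last step holds because $c_n/2n\geq\ell^{-\e}$ for all but boundedly many $\ell$. By Proposition \ref{stable}, the same inequality holds for every finite subgroup $T$. Take $T=A(L)_\tors$, so that $K(T)\subset L$. Since $\e$ is arbitrarily small, Theorem \ref{main} follows. \qed

\subsection{The open image theorem}

Here the constants may also depend on $\bG$. Let $\bG'$ be the derived group of $\bG$. We increase $\ell_0$ so that $\bG$ and $\bG'$ extend to reductive groups over $\Z_\ell$ for large $\ell$.

We use the following property of type A, valid in characteristic $0$ or large. Suppose that a set of roots is stable under negation and has full rank. Then the corresponding root spaces generate the whole Lie algebra. Indeed, in each factor the roots $\pm(e_i-e_j)$ of the set form a connected graph on the indices.

\smallskip
\emph{Large primes.} Let $\mathbf N$ be the envelope of the Galois image in $\GL(A[\ell])$. The equations of $\bG$ have bounded degree, and $\exp(t\log u)=u^t$ lies in $\bG$ for all $t\in\F_\ell$. So $\mathbf N\subset\bG_{\F_\ell}$ for large $\ell$. Being generated by unipotent groups, $\mathbf N$ lies in $\bG'_{\F_\ell}$.

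The group $\mathbf N$ maps onto the envelope $\bS$ attached to $W=A[\ell]$. By Proposition \ref{rankbig}(a), $\rk\bS\geq r(\Phi)\geq\rk\bG'$. So $\mathbf N$ contains a maximal torus of $\bG'_{\F_\ell}$, and the roots of its reductive quotient have full rank. The property above gives $\mathbf N=\bG'_{\F_\ell}$.

By (N1) and Lemma \ref{indep}, the reduction of $H_\ell$ contains the perfect group $\bG'(\F_\ell)^+$. So does the reduction of $D(H_\ell)\subset\bG'(\Z_\ell)$. By Lemma \ref{layers} and (N1), every layer of $D(H_\ell)$ equals $\Lie\bG'_{\F_\ell}$. Hence $D(H_\ell)$ contains the preimage of $\bG'(\F_\ell)^+$ in $\bG'(\Z_\ell)$. Since $\bG(\F_\ell)/\bG'(\F_\ell)^+$ is abelian, we conclude that $D(H_\ell)=D(\bG(\Z_\ell))$. Therefore
\[
D(\rho_A(\Gal_K))=\Omega\times\prod_{\ell>\ell_0}D(\bG(\Z_\ell)),
\]
where $\Omega\subset\prod_{\ell\leq\ell_0}\bG'(\Z_\ell)$ has projections $D(\rho_\ell(\Gal_K))$.

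\smallskip
\emph{Small primes.} By \eqref{prod}, it remains to bound the index of $D(\rho_\ell(\Gal_K))$ in $\bG'(\Z_\ell)$, for each fixed $\ell$. Suppose that it tends to infinity along a sequence $(A_i)$. We may assume that the images $G_i$ converge to $G$, and that the groups $D(G_i)$ converge to $H\subset\bG'(\Z_\ell)$. Then $H$ contains $D(G)$.

Apply Proposition \ref{ranksmall}(a) to $W=\Q_\ell^n$. It shows that $\Lie H$ has a semisimple quotient of rank at least $\rk\bG'$. By Levi's theorem, $\Lie H$ contains a semisimple subalgebra of that rank. The property above gives $\Lie H=\Lie\bG'_{\Q_\ell}$.

Let $(X_j)$ be a $\Z_\ell$-basis of $\Lie H\cap M_n(\Z_\ell)$, and let $m$ be large. For large $i$, the group $D(G_i)$ contains elements $\exp(\ell^mX_{i,j})$ with $X_{i,j}\to X_j$. The $X_{i,j}$ then form a basis of the same lattice. So these elements topologically generate the principal congruence subgroup of level $\ell^m$ of $\bG'(\Z_\ell)$. The index is thus bounded along the sequence, a contradiction. This proves Theorem \ref{open}. \qed

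\end{document}
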